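\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{conj}{Conjecture}[section]

\title[Diameter Helly theorems of optimal order]{Diameter Helly Theorems of Optimal Order:\\ Colors and Fewer Than $2d$ Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the colorful form of the B\'ar\'any--Katchalski--Pach diameter conjecture up to an additive error of lower order. If every rainbow intersection of $2d$ finite families of convex sets in $\R^d$ has diameter at least one, then a segment of length $c/\sqrt d$ lies within distance $1/d$ of every member of one of the families. For a single family, the same conclusion follows from testing only $(1+\eps)d$ sets at a time, and then the orders of the length and of the error are optimal. No error is needed if the intersection is within a factor $c\sqrt d$ of an ellipsoid: in that case $(1+\eps)d$ of the sets determine its diameter up to a factor $C\sqrt d$. We do not remove the error in general.
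\end{abstract}
\maketitle

\section{Introduction}

B\'ar\'any, Katchalski and Pach \cite{BKP} showed that Helly's theorem can detect the size of an intersection. Their \textbf{Quantitative Diameter Theorem} says that \emph{if any $2d$ members of a finite family of convex sets in $\R^d$ have an intersection of diameter at least one, then the whole family has an intersection of diameter at least $1/\delta(d)$.} The facets of a cube show that $2d$ cannot be lowered. They also predicted the order of the loss.

\begin{conj}[B\'ar\'any, Katchalski, Pach \cite{BKP}]\label{conj:BKP}
One may take $\delta(d)=C\sqrt d$, where $C$ is an absolute constant.
\end{conj}

Ivanov and Nasz\'odi \cite{IN21} obtained $\delta(d)\le(2d)^3$ through a sparse approximation of the polar body. Almendra-Hern\'andez, Ambrus and Kendall \cite{AAK} refined this to $2d^2$. For subfamilies of size $Cd$, Brazitikos \cite{Bra} obtained a loss of order $d^{3/2}$, and of order $\sqrt d$ when every set is origin-symmetric. Dillon and Sober\'on \cite{DS} proved a fractional form of the conjecture.

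In the colorful version of the problem, one is given several non-empty families, called \emph{colors}. A \emph{rainbow intersection} is the intersection of one set of each color. For $2d$ colors, Ivanov and Nasz\'odi \cite{IN24} proved that if all rainbow intersections have diameter at least one, then some color has an intersection of diameter at least $(2d^2(2d)^{2d})^{-1}$. They expect a polynomial bound. See \cite{Iva} for the analogous theorem on volume.

We assume $d\ge2$, write $B$ for the Euclidean unit ball and $|\cdot|$ for its norm, and put $[n]=\{1,\dots,n\}$. Constants denoted by $c_\eps$ and $C_\eps$ are positive and depend only on $\eps\in(0,1]$.

Our first result has both the optimal number of colors and the order of Conjecture~\ref{conj:BKP}. The price is an error which is $O(d^{-1/2})$ times the length of the segment found.

\begin{thm}\label{thm:colorful}
There is an absolute constant $c>0$ with the following property. Let $\F_1,\dots,\F_{2d}$ be finite families of convex sets in $\R^d$ such that every rainbow intersection has diameter at least one. Then there are $i\in[2d]$ and a segment of length $c/\sqrt d$ that is contained in $K+\frac1dB$ for every $K\in\F_i$.
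\end{thm}

The error is harmless when $\bigcap\F_i$ contains a ball $z+\frac1dB$. Indeed, $K+\frac1dB\subset z+2(K-z)$ for all $K\in\F_i$ in this case, so $\bigcap\F_i$ itself has diameter at least $c/(2\sqrt d)$.

For a single family, the same error cuts the Helly number almost in half.

\begin{thm}\label{thm:few}
Let $d\ge1/\eps$, and let $\F$ be a finite family of convex sets in $\R^d$. Assume that any at most $(1+\eps)d$ members of $\F$ have an intersection of diameter at least one. Then there is a segment of length $c_\eps/\sqrt d$ that is contained in $K+\frac1dB$ for every $K\in\F$.
\end{thm}

Both theorems rest on our main result, a colorful sparse approximation theorem. By a \emph{balanced zonotope} of a convex set $Q$ we mean a set
\[
Z=\sum_j\sigma_j[-f_j,f_j],
\]
where the sum is finite, $f_j\in Q$, $\sigma_j\ge0$, $\sum_j\sigma_j=1$ and $\sum_j\sigma_jf_j=0$.

\begin{thm}\label{thm:main}
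For every $\eps\in(0,1]$ there is $\gamma=\gamma(\eps)\in(0,1/5)$ with the following property. Let $n\ge(1+\eps)d$, and let $Q_1,\dots,Q_n\subset\R^d$ be compact sets with
\[
B\subset\conv Q_i\subset\gamma\sqrt d\,B\qquad\text{for all }i\in[n].
\]
Then for every balanced zonotope $Z$ of $\bigcap_i\conv Q_i$, there are $v_i\in Q_i$ such that
\[
\gamma Z\subset\conv\{v_1,\dots,v_n\}.
\]
In particular, the $v_i$ can be chosen so that their convex hull contains $\frac{\gamma}{\sqrt{3d}}B$.
\end{thm}

The last assertion is obtained by giving equal weights to the points of $\{\pm d^{-1/2}\}^d$. The resulting zonotope contains $(3d)^{-1/2}B$ by Khintchine's inequality. Our proof gives $\gamma=e^{-O(1/\eps)}$.

By polarity we obtain a statement without any error term. Its hypothesis is affine invariant. For comparison, John's theorem puts every centrally symmetric body within a factor $\sqrt d$ of an ellipsoid.

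\begin{thm}\label{thm:exact}
Let $K_1,\dots,K_N\subset\R^d$ be closed convex sets with intersection $K$. Assume that $\mathcal E\subset K-z\subset c_\eps\sqrt d\,\mathcal E$ for some point $z$ and some origin-centered ellipsoid $\mathcal E$. Then the intersection $P$ of some at most $(1+\eps)d$ of the sets satisfies
\[
\diam P\le C_\eps\sqrt d\,\diam K,\qquad \vol P\le(C_\eps\sqrt d)^d\vol K,
\]
and is contained in a translate of $C_\eps d\,K$.
\end{thm}

A volume bound of this order with $Cd$ sets, for arbitrary $K$, can be found in \cite{Fri}. The point of Theorem~\ref{thm:exact} is the bound on the diameter and the number of sets.

The proof of Theorem~\ref{thm:main} has three steps, and each adapts a known idea.
\begin{enumerate}
\item We maximize a determinant over slightly more than $d$ vectors, as in the local search for optimal designs \cite{MSTX}. We add a penalty that keeps the sum of the vectors short.
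\item We follow the volume of a body under Minkowski addition and subtraction of segments. Reis and Rothvoss \cite{RR} used such volumes to sparsify zonotopes.
\item We cancel the sum of the selected vectors using only $\eps d/3$ further points, where Carath\'eodory's theorem would spend $d$. The points are counted through the second variation of an objective with a concave penalty, a device developed by Friedland \cite{Fri}.
\end{enumerate}
Replacing sets by their neighborhoods is in the spirit of the no-dimension Helly theorem of Adiprasito, B\'ar\'any, Mustafa and Terpai \cite{ABMT}.

Next, we record that these estimates are of the right order.

\begin{thm}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item\label{low:length} There is a finite family of half-spaces, any at most $2d$ of which have an intersection of diameter at least one, such that for every $\rho\ge0$ their $\rho$-neighborhoods have an intersection of diameter at most $3(\sqrt{2/d}+\rho)$.
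\item\label{low:error} There are $2d$ half-spaces, any $2d-1$ of which have an unbounded intersection, such that their $\rho$-neighborhoods have an intersection of diameter $2\rho\sqrt d$.
\item\label{low:round} For selections of fewer than $2d$ points or sets, Theorems~\ref{thm:main} and~\ref{thm:exact} fail if the factor $\gamma\sqrt d$, respectively $c_\eps\sqrt d$, in the hypothesis is replaced by $\sqrt d$.
\end{enumerate}
\end{thm}

By \eqref{low:length}, the length in Theorems~\ref{thm:colorful} and~\ref{thm:few} is optimal up to a constant factor. By \eqref{low:error}, this length cannot be reached with an error $o(1/d)$ when fewer than $2d$ sets are tested. For $2d$ colors we know of no such obstruction, but our argument does not prove the following statement.

\begin{conj}
Theorem~\ref{thm:colorful} holds with $K$ in place of $K+\frac1dB$.
\end{conj}

\section{Proof of Theorem~\ref{thm:main}}

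We call the sets $Q_i$ colors, and assume that $Z\ne\{0\}$. Put
\begin{gather*}
\theta=\frac\eps4,\qquad a=3+\frac6\theta+\log\frac3\theta,\qquad C_1=ae^{1+a/2},\\
T=(C_1+1)2^{12/\theta},\qquad \eta=\frac{\theta}{1000\,C_1},\qquad
\gamma=\min\Big\{\eta,\frac1{40T}\Big\}.
\end{gather*}
Set $L=\eta\sqrt d$, so that every point of every color has norm at most $L$. The hypothesis forces $L\ge1$, and hence $\theta d\ge3$. Thus $k=\lceil\theta d\rceil$ satisfies $3k\le\eps d\le d$.

The three lemmas below use $m=d+k$, $k$ and $k$ colors, respectively, which is at most $n$ in total. We number the colors in the order of their use.

\begin{lem}\label{lem:frame}
There are points $v_1,\dots,v_m$ of distinct colors and weights $t_i\ge0$ such that the vectors $y_i=t_iv_i$ have the following properties.
\begin{enumerate}
\item $\sum_{i\le m}t_i\le2d$ and $|\sum_{i\le m}y_i|\le L\sqrt d$.
\item The operator $A=\sum_{i\le m}y_i\otimes y_i$ is positive definite.
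\item Put $\|v\|=\ip{A^{-1}v}{v}^{1/2}$. There is an affine function $p$ with $p(0)=C_1$ such that
\begin{equation}\label{eq:p}
p(v)\ge\max\{1,\|v\|\}\qquad\text{for every point $v$ of every unused color.}
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Over all choices of $m$ colors, points and non-negative weights, maximize
\[
\log\det A-\sum_{i\le m}t_i^2-\frac{|z_0|^2}{L^2},\qquad\text{where } z_0=\sum_{i\le m}y_i .
\]
Each color spans $\R^d$, so some choice gives a finite value. The colors are compact and the expression tends to $-\infty$ as the weights grow. Hence the maximum is attained, and $A$ is positive definite there.

At a maximizer, put $\ell_i=\|y_i\|^2$ and $g(v)=\ip{z_0}{v}/L^2$. Note that $\sum\ell_i=d$. Multiplying $t_i$ by a scalar and differentiating at one, we get
\begin{equation}\label{eq:stationary}
\ell_i=t_i^2+g(y_i).
\end{equation}
Summation gives $\sum t_i^2+|z_0|^2/L^2=d$. The first assertion follows, since $\sum t_i\le\sqrt{md}$.

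We have $\sum_i(\ell_i+\frac\theta2t_i^2)\le(1+\frac\theta2)d$ and $m\ge(1+\theta)d$. So there is an index $j$ with
\[
\ell_j+\frac\theta2t_j^2\le\frac{1+\theta/2}{1+\theta}\le1-\frac\theta3 .
\]
In particular, $1-\ell_j\ge\theta/3$ and $t_j^2\le2/\theta$.

Let $v$ belong to an unused color, let $0\le t\le1$, and replace $y_j$ by $tv$. The determinant is multiplied by
\[
(1-\ell_j)\big(1+t^2\ip{(A-y_j\otimes y_j)^{-1}v}{v}\big)\ge\frac\theta3\,(1+t^2\|v\|^2).
\]
By \eqref{eq:stationary}, $-g(y_j)\le t_j^2$. Therefore the subtracted terms increase by
\[
t^2-t_j^2+2tg(v)-2g(y_j)+\frac{|tv-y_j|^2}{L^2}\le3t^2+3t_j^2+2tg(v).
\]
Maximality now gives
\[
\log(1+t^2\|v\|^2)\le a+2tg(v)\qquad\text{for all }t\in[0,1].
\]
The choice $t=1$ shows that $a+g(v)\ge a/2\ge1$. Hence $t=1/(a+g(v))$ is admissible, and it satisfies $tg(v)\le1$. This yields \eqref{eq:p} with $p(v)=e^{1+a/2}(a+g(v))$.
\end{proof}

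\begin{lem}\label{lem:zonotope}
There are points $v_{m+1},\dots,v_{m+k}$ of $k$ further colors and weights $t_i\in[0,1]$, $m<i\le m+k$, such that, with $y_i=t_iv_i$,
\[
\frac d{2T}\,Z\subset\sum_{i\le m+k}[-y_i,y_i]
\qquad\text{and}\qquad
\Big|\sum_{i\le m+k}y_i\Big|\le2\eta d .
\]
\end{lem}

\begin{proof}
Write $Z=\sum_j\sigma_j[-f_j,f_j]$. For a convex body $M$ and a vector $v$, put
\[
b_M(v)=\frac{2|v|\vol_{d-1}(M|v^\perp)}{\vol M},\qquad \beta(M)=\sum_j\sigma_jb_M(f_j),
\]
where $M|v^\perp$ is the orthogonal projection and $b_M(0)=0$. By Cauchy's projection formula, $b_M$ is a norm. We have
\begin{equation}\label{eq:add}
\vol(M+[-v,v])=(1+b_M(v))\vol M .
\end{equation}
Let $M\ominus N=\{x: x+N\subset M\}$. Subtracting $[-v,v]$ shortens every chord parallel to $v$ by at most $2|v|$. We may subtract the segments of $sZ$ one at a time, and all the intermediate sets lie in $M$. Hence
\begin{equation}\label{eq:subtract}
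\vol(M\ominus sZ)\ge(1-s\beta(M))\vol M\qquad\text{for all }s\ge0 .
\end{equation}

We run a process that starts from $M=W=M_0$, where $M_0=\sum_{i\le m}[-y_i,y_i]$. At any time, let $u$ be the sum of the vectors $y_i$ with $i>m$ selected so far, and put $q(v)=\ip uv/L^2$. There are three kinds of moves.

\emph{Erosion.} If $\beta(M)\le T$, replace $M$ by $M\ominus\frac1{2T}Z$. By \eqref{eq:subtract}, at least half of the volume remains.

If $\beta(M)>T$, take an unused color $Q_i$ and make one of the following two moves.

\emph{Correction.} If some $v\in Q_i$ has $q(v)<-1$, select it with weight one, and leave $M$ and $W$ unchanged. Then $|u|^2/L^2$ decreases by at least one.

\emph{Growth.} Otherwise, the affine function $w=p+1+q$ satisfies $w\ge p\ge1$ on $Q_i$. Express each $f_j$ as a convex combination of points of $Q_i$, and mix these combinations with the weights $\sigma_j$. This gives a probability measure $\mu$ on $Q_i$ with barycenter zero. Thus $\int w\,d\mu=C_1+1$, while $\int b_M\,d\mu\ge\beta(M)>T$ by convexity. So some $v\in Q_i$ satisfies
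\[
\frac{b_M(v)}{w(v)}\ge\frac T{C_1+1}=2^{12/\theta}.
\]
Select this $v$ with weight $t=1/w(v)\le1$, and add $[-tv,tv]$ to both $M$ and $W$. By \eqref{eq:add}, the volume of $M$ is multiplied by at least $2^{12/\theta}$. By \eqref{eq:p}, $\|tv\|\le1$. Since $tq(v)\le1$, the quantity $|u|^2/L^2$ increases by at most three.

Let $r$ be the number of erosions made so far. Every move preserves the inclusion
\begin{equation}\label{eq:invariant}
M+\frac r{2T}Z\subset W,
\end{equation}
and $M$ always has positive volume. In particular, there cannot be infinitely many consecutive erosions. We stop as soon as $k$ colors have been used.

Since $|u|^2$ starts from zero and stays non-negative, there are at most three times as many corrections as growth moves. So there are at least $k/4\ge\theta d/4$ growth moves, and at the end
\[
\vol M\ge2^{3d-r}\vol M_0 .
\]
Moreover, $|u|\le L\sqrt{3k}\le L\sqrt d$. Together with Lemma~\ref{lem:frame}, this gives the required bound on the sum of the $y_i$.

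The volume of a zonotope $\sum[-y_i,y_i]$ is $2^d$ times the sum of the absolute determinants of all $d$-tuples of its generators. By the Cauchy--Binet formula, $\vol M_0\ge2^d\sqrt{\det A}$. Let $A'$ be the sum of $y_i\otimes y_i$ over the generators of $W$. There are at most $2d$ of these, and the ones added by growth moves satisfy $\|y_i\|\le1$. Hence $\det A'\le2^k\det A$, and the Cauchy--Schwarz inequality gives
\[
\vol W\le2^d\binom{2d}{d}^{1/2}\sqrt{\det A'}\le4^d\vol M_0 .
\]
As $M\subset W$, we conclude that $r\ge d$. By \eqref{eq:invariant}, $W$ contains a translate of $\frac d{2T}Z$. Both sets are convex and origin-symmetric, so $W$ contains $\frac d{2T}Z$ itself.
\end{proof}

It remains to turn the selected vectors into a positive dependence without losing much of their weights. Put $z=\sum_{i\le m+k}y_i$.

\begin{lem}\label{lem:balance}
There are points $u_1,\dots,u_k$ of $k$ further colors, weights $\tau_j\ge0$ with $\sum\tau_j\le d$, and numbers $\alpha_1,\dots,\alpha_m\in[-\frac12,\frac12]$ such that
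\[
z+\sum_{j\le k}\tau_ju_j=\sum_{i\le m}\alpha_iy_i .
\]
\end{lem}

\begin{proof}
We may assume that $z\ne0$. For $x\in\R^d$ and $i\le m$, put $\alpha_i(x)=\ip{A^{-1}x}{y_i}$. Then
\[
x=\sum_{i\le m}\alpha_i(x)y_i\qquad\text{and}\qquad\sum_{i\le m}\alpha_i(x)^2=\|x\|^2 .
\]
Consider the continuously differentiable functions
\[
H(x)=\|x\|^2+16d\sum_{i\le m}\Big(|\alpha_i(x)|-\frac14\Big)_+^2,
\qquad
\psi(s)=\begin{cases}9s-4s^2,&0\le s\le1,\\ s+4,&s\ge1.\end{cases}
\]
Note that $\psi(s)\ge s$.

Fix $k$ unused colors. Over all points $u_j$ of the $j$-th of these colors, all $s_j\ge0$ and all $\omega\ge0$, minimize
\[
\Phi=H(x)+\sum_{j\le k}\psi(s_j)+20C_1|z|\,\omega,
\qquad\text{where } x=(1-\omega)z+\sum_{j\le k}s_j\frac{u_j}{p(u_j)} .
\]
The minimum is attained, by compactness and coercivity. Comparing with $\omega=1$ and $s_1=\dots=s_k=0$, we see that it is at most
\[
D:=20C_1|z|\le40C_1\eta d\le\frac k{25}.
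\]
Fix a minimizer.

\emph{We claim that some $s_j$ is zero.} At most $D$ indices have $s_j\ge1$. Let
\[
S=\{j:0<s_j<1\}\qquad\text{and}\qquad J=\{i:|\alpha_i(x)|\ge1/4\}.
\]
Since $\|x\|^2\le D$, we have $|J|\le16D$. For $\xi\in\R^S$, put $U\xi=\sum_{j\in S}\xi_ju_j/p(u_j)$. Let $V\subset\R^S$ be the subspace defined by the equations $\alpha_i(U\xi)=0$, $i\in J$.

For small $\xi\in V$, replacing $s_j$ by $s_j+\xi_j$ does not change the second term of $H$. So $\Phi$ changes by a linear function of $\xi$ plus $\|U\xi\|^2-4|\xi|^2$. Minimality gives $4|\xi|^2\le\|U\xi\|^2$ on $V$. Summing over an orthonormal basis of $V$ and using \eqref{eq:p}, we obtain
\[
4(|S|-|J|)\le4\dim V\le\sum_{j\in S}\frac{\|u_j\|^2}{p(u_j)^2}\le|S| .
\]
Thus $|S|\le\frac43|J|\le22D$. At most $23D<k$ of the $s_j$ are positive, which proves the claim.

\emph{We claim that $\omega=0$.} Take $j$ with $s_j=0$. The point $u_j$ may be replaced by any point $v$ of its color without changing $\Phi$. The one-sided derivative in $s_j$ is non-negative, and so
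\[
\ip{\nabla H(x)}{v}+9p(v)\ge0 .
\]
This inequality is affine in $v$. It therefore holds on the convex hull of the color, and in particular on $B$. For the same reason $p\ge0$ on $B$. As $p(0)=C_1$, it follows that $p\le2C_1$ on $B$. Hence $|\nabla H(x)|\le18C_1$, and
\[
\frac{\partial\Phi}{\partial\omega}=-\ip{\nabla H(x)}{z}+20C_1|z|>0 .
\]
At a minimum, this is possible only if $\omega=0$.

Finally, $H(x)\le D\le d$ gives $|\alpha_i(x)|\le1/2$ for all $i$. The numbers $\alpha_i=\alpha_i(x)$ and $\tau_j=s_j/p(u_j)\le\psi(s_j)$ are as required.
\end{proof}

Now put $v_{m+k+j}=u_j$ for $j\le k$, and define
\[
\lambda_i=(1-\alpha_i)t_i\ \ (i\le m),\qquad
\lambda_i=t_i\ \ (m<i\le m+k),\qquad
\lambda_{m+k+j}=\tau_j .
\]
From any remaining color, select an arbitrary point and give it weight zero. Then
\[
\sum_i\lambda_iv_i=0,\qquad\sum_i\lambda_i\le5d,\qquad\lambda_i\ge t_i/2\ \text{ for }i\le m+k .
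\]
For every $x\in\R^d$, the first identity shows that $\max_i\ip{v_i}x\ge0$, and that
\[
5d\,\max_i\ip{v_i}x\ \ge\ \sum_i\lambda_i\ip{v_i}x_+
=\frac12\sum_i\lambda_i|\ip{v_i}x|\ \ge\ \frac14\sum_{i\le m+k}|\ip{y_i}x| .
\]
By Lemma~\ref{lem:zonotope}, the right-hand side is at least $\frac d{8T}\max_{f\in Z}\ip fx$. Hence $\conv\{v_1,\dots,v_n\}$ contains $\frac1{40T}Z$, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorems~\ref{thm:colorful}, \ref{thm:few} and~\ref{thm:exact}}

For a family $\F$ and $\rho>0$, write $\F^\rho=\bigcap_{K\in\F}(K+\rho B)$. The empty set has diameter zero. The polar of a set $K$ is $K^\circ=\{v:\ip vx\le1\text{ for all }x\in K\}$. If finitely many closed convex sets contain the origin in their interiors, then the polar of their intersection is the convex hull of their polars.

\begin{lem}\label{lem:polar}
Let $n\ge(1+\eps)d$, $\gamma=\gamma(\eps)$ and $\rho=2/(\gamma\sqrt d)$. Let $\F_1,\dots,\F_n$ be finite families of compact convex sets with $\diam\F_i^\rho<1$ for all $i$. If some point is within distance $\rho/2$ of every member of every family, then some rainbow intersection has diameter less than $4\sqrt d/\gamma$.
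\end{lem}

\begin{proof}
Take that point as the origin, and put $Q_i=\bigcup_{K\in\F_i}(K+\rho B)^\circ$. We have $\frac\rho2B\subset\F_i^\rho\subset B$, and therefore $B\subset\conv Q_i\subset\gamma\sqrt d\,B$. Theorem~\ref{thm:main} provides sets $K_i\in\F_i$ and points $v_i\in(K_i+\rho B)^\circ$ whose convex hull contains $\frac\gamma{\sqrt{3d}}B$. Thus $\bigcap_iK_i\subset\frac{\sqrt{3d}}\gamma B$.
\end{proof}

The colors in Theorem~\ref{thm:colorful} need not have a point in common. The next lemma finds a point that is close to most of them. We use Lov\'asz's Colorful Helly Theorem \cite{Bar}: \emph{if each of $d+1$ finite families of convex sets in $\R^d$ has an empty intersection, then some rainbow intersection is empty.} The proof begins with Lov\'asz's argument, and then uses successive projections in the manner of no-dimension theorems; compare \cite{ABMT}.

\begin{lem}\label{lem:center}
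Let $\rho\ge10/\sqrt d$, and let $\F_1,\dots,\F_{2d}$ be finite families of compact convex sets. Assume that all rainbow intersections are non-empty and that $\diam\F_i^\rho<1$ for all $i$. Then some point is within distance $\rho/2$ of every member of at least $3d/2$ of the families.
\end{lem}

\begin{proof}
Choose the rainbow intersection that is farthest from the origin, and let $x_0$ be its point of least norm. Apply Helly's theorem to the $2d$ chosen sets and the open ball of radius $|x_0|$. We find at most $d$ of these sets whose intersection also has $x_0$ as its point of least norm. Let $K$ be any set of any other color. Extend these sets and $K$ to a choice of one set of each color. By maximality, the resulting intersection has a point of norm at most $|x_0|$, and this point can only be $x_0$. Thus $x_0\in K$.

Move the origin to $x_0$. We now have a set $J$ of $d$ colors all of whose members contain the origin. For $i\in J$, we have $\rho B\subset\F_i^\rho\subset\operatorname{int}B$. In particular, $\rho<1$ and $d>100$.

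For a set $I$ of colors, define a \emph{walk in $I$} as follows. Start at $x_0=0$. Suppose that some color of $I$ not yet used by the walk has a member at distance more than $\rho/2$ from $x_t$. Then let $x_{t+1}$ be the nearest point of that member, and mark the color as used. If there is no such color, stop.

For every $y$ in the member used at this step, $|x_{t+1}-y|^2\le|x_t-y|^2-\rho^2/4$. So a point $y$ common to the first $t$ members satisfies $|x_t|^2-2\ip{x_t}y\le-t\rho^2/4$. Consequently,
\begin{equation}\label{eq:walk}
\text{if such a $y$ has }\ip{x_t}y\le r|x_t|,\quad\text{then}\quad|x_t|\le2r\ \text{ and }\ t\le\frac{4r^2}{\rho^2}\le\frac{r^2d}{25}.
\end{equation}
The condition on $y$ is automatic when $x_t=0$, so we may assume that $x_t\ne0$ when verifying it.

First, walk in $[2d]\setminus J$. The hyperplane $\{y:\ip{x_t}y=|x_t|\}$ misses $\bigcap\F_i$ for each $i\in J$. By the Colorful Helly Theorem in this hyperplane, we can choose one set of each color in $J$ so that their intersection misses the hyperplane. This intersection contains the origin, so it lies in $\{y:\ip{x_t}y\le|x_t|\}$. Since rainbow intersections are non-empty, \eqref{eq:walk} applies with $r=1$. The walk therefore stops after at most $d/25$ steps, at a point of $2B$. This point lies in $\F_i^\rho$ for every unused $i\notin J$. Let $I$ consist of these unused colors and of $J$. Then
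\[
|I|\ge2d-\frac d{25}\qquad\text{and}\qquad\bigcap\F_i\subset\operatorname{int}(3B)\ \text{ for all }i\in I .
\]

Second, make a new walk in $I$. At any time $t\le9d/25+1$, at least $8d/5-1\ge d+1$ colors of $I$ are unused by this walk. Intersect their members with the half-space $\{y:\ip{x_t}y\ge3|x_t|\}$ and apply the Colorful Helly Theorem. We obtain sets of distinct unused colors whose intersection misses the half-space. Hence \eqref{eq:walk} applies with $r=3$, and gives $t\le9d/25$. So the walk stops after at most $9d/25$ steps. Its last point is within distance $\rho/2$ of every member of the unused colors of $I$, and there are at least $8d/5$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
In each rainbow intersection, mark two points at distance at least $1/2$. Replace every set by the convex hull of the marked points that it contains. The sets become compact, and it suffices to prove the conclusion for these smaller sets.

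Let $\gamma=\gamma(1/2)$ and $\rho=2/(\gamma\sqrt d)\ge10/\sqrt d$. Dilate by the factor $8\sqrt d/\gamma$, so that all rainbow intersections have diameter at least $4\sqrt d/\gamma$. Suppose that $\diam\F_i^\rho<1$ for all $i$. Then Lemma~\ref{lem:center} provides at least $3d/2$ colors to which Lemma~\ref{lem:polar} applies, and we reach a contradiction. So some $\F_i^\rho$ contains a segment of length one. After undoing the dilation, the segment has length $\gamma/(8\sqrt d)$ and the radius $\rho$ becomes $1/(4d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $n=\lfloor(1+\eps)d\rfloor$. Since $\eps d\ge1$, we have $n\ge d+1$ and $n\ge(1+\eps/2)d$. Make the sets compact and dilate them as in the previous proof, now with $\gamma=\gamma(\eps/2)$. By Helly's theorem, they have a common point. Lemma~\ref{lem:polar}, applied to $n$ copies of $\F$, shows that $\diam\F^\rho<1$ is impossible. We conclude as before.
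\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Assume that $z=0$, and let $c_\eps=\gamma=\gamma(\eps/2)$. The hypothesis gives $d\ge\gamma^{-2}\ge1/\eps$, so $n=\lfloor(1+\eps)d\rfloor\ge(1+\eps/2)d$. The compact set $Q=\bigcup_iK_i^\circ$ has convex hull $K^\circ$. After a linear transformation, $n$ copies of $Q$ satisfy the hypothesis of Theorem~\ref{thm:main}, and the inclusion in that theorem is linearly invariant. Thus, for every balanced zonotope $Z$ of $K^\circ$, some at most $n$ of the sets have an intersection $P\subset\gamma^{-1}Z^\circ$.

We take $Z=\frac12(Z_1+Z_2)$ with the two balanced zonotopes described below. Then $P\subset\frac2\gamma(Z_1^\circ\cap Z_2^\circ)$.

Let $Z_1$ be generated, with equal weights, by the points of $(\diam K)^{-1}\{\pm d^{-1/2}\}^d\subset K^\circ$. Then $Z_1^\circ\subset\sqrt{3d}\,(\diam K)B$, which gives the bound on the diameter.

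Let $o+GB$ be the John ellipsoid of $K$, where $G$ is a linear map. By John's theorem, there are vectors $w_j$ and weights $c_j>0$ such that $\ip{w_j}{x-o}\le1$ on $K$, the vectors $e_j=G^*w_j$ have unit length, $\sum c_je_j=0$ and $\sum c_je_j\otimes e_j=\mathrm{Id}$. The points and weights
\[
f_j=\frac{w_j}{1+\ip{w_j}o},\qquad\sigma_j=\frac{c_j(1+\ip{w_j}o)}d
\]
define a balanced zonotope $Z_2$ of $K^\circ$. Its polar is $d\,GY$, where
\[
Y=\Big\{y:\sum_jc_j|\ip{e_j}y|\le1\Big\}.
\]
Since $|y|^2=\sum c_j\ip{e_j}y^2\le|y|\sum c_j|\ip{e_j}y|$, we have $Y\subset B$. Hence $Z_2^\circ\subset d(K-o)$. Finally, Ball's form of the Brascamp--Lieb inequality \cite{Ball} gives
\[
d!\vol Y=\int_{\R^d}\prod_je^{-c_j|\ip{e_j}y|}\,dy\le2^d .
\]
As $\vol B\ge(2/\sqrt d)^d$, we obtain $\vol Z_2^\circ\le(2e)^d|\det G|\le(e\sqrt d)^d\vol K$.
\end{proof}

\section{Lower bounds}

We need the following estimate, which Ivanov and Nasz\'odi derived from a theorem of Ball and Prodromou.

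\begin{lem}[{\cite[Theorem 4]{IN21}}]\label{lem:IN}
If $u_1,\dots,u_N$ are unit vectors in $\R^d$, then the set $\{x:\ip{u_i}x\le1\text{ for all }i\in[N]\}$ contains a point of norm $d/\sqrt N$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For \eqref{low:length}, choose a finite set $U$ of unit vectors with $U^\circ\subset\frac32B$. Take the half-spaces $\{x:\ip ux\le\sqrt{2/d}\}$, $u\in U$. By Lemma~\ref{lem:IN}, the intersection of any at most $2d$ of them contains the origin and a point of norm at least one. Their $\rho$-neighborhoods have intersection $(\sqrt{2/d}+\rho)U^\circ$.

For \eqref{low:error}, take the half-spaces $\{x:\pm x_i\le0\}$, $i\in[d]$. Any $2d-1$ of them contain a common ray, and their $\rho$-neighborhoods intersect in the cube $[-\rho,\rho]^d$.

For \eqref{low:round}, let every color be the vertex set of the regular cross-polytope of circumradius $\sqrt d$ centered at the origin. Its convex hull contains $B$, but no convex hull of fewer than $2d$ vertices has the origin in its interior. Dually, the cube $[-1,1]^d$ lies between $B$ and $\sqrt d\,B$, and any $2d-1$ of its facet half-spaces have an unbounded intersection.
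\end{proof}

\end{document}
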